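\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\sp}[1]{\langle #1\rangle}

\title[Modular points and modular flats]{Modular points and modular flats of hyperplane arrangements in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanumanthu and Harbourne showed that a nontrivial complex line arrangement has at most 4 modular points. We find the sharp bound in every dimension and for modular flats of every rank. For $2\le k\le r-1$, an irreducible complex arrangement in $\PP^{r-1}$ has at most $\binom{r+1}{k+1}$ modular flats of rank $k$, and only the braid arrangement attains this number. At most $\binom rk$ of these flats fail to be unimodular, with equality only for the full monomial arrangements. We also give a normal form for arrangements with any number of modular points. The results hold in characteristic 0 and in any characteristic at least the number of hyperplanes.
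\end{abstract}

\maketitle

\section{Introduction}

Modular flats account for much of the good behavior that a hyperplane arrangement can have. They give factors of the characteristic polynomial \cite{St} and, over the complex numbers, linear fibrations of the complement \cite{Te,FP}. A complete chain of them makes the arrangement supersolvable. In this paper we determine how many of them an arrangement can have.

An arrangement $\A$ of \emph{rank} $r$ is a set of $s$ hyperplanes in $\PP^{r-1}$ with no common point. Let $V$ be the $r$-dimensional space of linear forms. We identify each hyperplane with its defining form, taken up to scalars, and call it a \emph{member} of $\A$. A \emph{flat} of rank $k$ is a $k$-dimensional subspace of $V$ spanned by members. Thus it corresponds to an intersection of hyperplanes of codimension $k$. A flat is \emph{modular} if its intersection with every flat is a flat, and $N_k(\A)$ denotes the number of modular flats of rank $k$. A point $p\in\PP^{r-1}$ is a \emph{modular point} if the space $p^\perp$ of forms vanishing at $p$ is a modular flat.

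We say $\A$ is \emph{reducible} if $V=V_1\oplus V_2$ with $V_1,V_2\ne0$ and every member lies in $V_1$ or $V_2$. For $r=3$ the reducible arrangements are the near pencils, which can have any number of modular points. So the irreducible arrangements are the analogue of the nontrivial line arrangements of \cite{HH}. Flats of rank $0$, $1$ and $r$ are always modular, so the range of interest is $2\le k\le r-1$.

For a group $\mu_n$ consisting of $n$ roots of unity, the \emph{full monomial arrangement} $\M(n,r)$ has members
$$x_i\quad(1\le i\le r),\qquad x_i-\zeta x_h\quad(1\le i<h\le r,\ \zeta\in\mu_n).$$
The \emph{braid arrangement} is $\B_r=\M(1,r)$. Putting $x_i=u_i-u_0$, its members are the $u_i-u_h$ with $0\le i<h\le r$. We identify arrangements which differ by a change of coordinates.

Hanumanthu and Harbourne \cite[Theorem 6 and Section 3.2]{HH} proved that a nontrivial complex line arrangement has at most 4 modular points, that only $\B_3$ has 4, and that only the $\M(n,3)$ with $n\ge2$ have exactly 3. Abe and Dimca \cite{AD} then classified the line arrangements with 2 modular points, and Abe \cite{A} proved the conjectures on points of multiplicity 2 discussed in \cite{HH}. In rank at least 4, Kahn and Kung \cite{KK} classified the connected geometric lattices in which every atom has a modular complement. In our setting this is the case of modular points spanning $\PP^{r-1}$. We know of no earlier sharp bound for $N_k(\A)$ for general $k$ when $r\ge4$.

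Our main result is Theorem \ref{main}, which shows that every irreducible arrangement in characteristic 0 satisfies
$$N_k(\A)\le\binom{r+1}{k+1}\qquad(2\le k\le r-1),$$
and that equality for a single $k$ forces $\A=\B_r$. The bound of \cite{HH} is the case $r=3$, $k=2$. Supersolvability is not assumed. Theorem \ref{thickthm} shows that at most $\binom rk$ of these flats are not unimodular, with equality only for $\M(n,r)$, $n\ge2$. Consequently $N_k(\A)\le\binom rk$ whenever the matroid of $\A$ is 3-connected and not regular. Theorems \ref{normal} and \ref{points} extend the classifications of \cite{HH,AD} to all ranks and any number of modular points.

Section \ref{prelims} collects the background we need. Section \ref{classification} treats modular points, and also finds the least number of lines for which the bound of \cite{HH} fails in a given characteristic $q\ge5$. Theorem \ref{main} is proved in Section \ref{counting}. In Section \ref{thick} we prove Theorem \ref{thickthm} and close with a question.

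\section{Preliminaries}\label{prelims}

Except in Section \ref{charp}, \emph{the ground field $K$ has characteristic $0$ or characteristic $q\ge s$}. An irreducible arrangement of rank at least 3 has $s\ge4$, so for such arrangements the characteristic is not 2.

For a form $\alpha\ne0$, we write $\alpha\in\A$ if $\alpha$ defines a hyperplane of $\A$. For a flat $F$, let $\A_F$ be the arrangement formed by the members lying in $F$. We call $F$ irreducible if $\A_F$ is. Let $\A/F$ be the arrangement formed by the nonzero images of members in $V/F$, with proportional images identified. Its flats are the $Y/F$ for flats $Y\supseteq F$. Both $\A_F$ and $\A/F$ inherit the hypothesis on $K$.

A point $p$, represented by a fixed vector, is modular if and only if
\begin{equation}\label{elim}
\beta(p)\alpha-\alpha(p)\beta\in\A\quad\text{for all nonproportional }\alpha,\beta\in\A\text{ not vanishing at }p.
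\end{equation}
Indeed, \eqref{elim} says that $\sp{\alpha,\beta}\cap p^\perp$ is a flat. Conversely, it lets us pass from a basis of members for any flat $Y$ to a basis of members for $Y\cap p^\perp$. We refer to \eqref{elim} as \emph{elimination}.

We use the following standard facts on connected matroids \cite[Chapter 4]{O}. Every flat is the direct sum of its irreducible components. In an irreducible arrangement any two members lie in a common circuit (a minimal dependent set), and there is a flat of corank 1 containing neither of them. The span of a circuit is irreducible, and so is the sum of two irreducible flats having a member in common. The last two facts give:
\begin{equation}\label{ear}
\begin{minipage}{0.86\textwidth}
Let $Y$ be an irreducible flat and let $f_1,\dots,f_t\in\A$ be independent modulo $Y$. If $y+\sum c_if_i\in\A$ with $0\ne y\in Y$, then $Y+\sp{f_i:c_i\ne0}$ is irreducible.
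\end{minipage}
\end{equation}

An arrangement or flat is \emph{unimodular} if its matroid is regular. In characteristic other than 2, theorems of Tutte \cite[Sections 6.5 and 6.6]{O} show that this holds if and only if there is no $U_{2,4}$-minor. That is, no four members become pairwise nonproportional vectors spanning a 2-dimensional space modulo some flat. Braid arrangements are unimodular. Heller \cite{He} proved that
\begin{equation}\label{heller}
\text{a unimodular arrangement of rank $\rho$ has at most $\tbinom{\rho+1}{2}$ members.}
\end{equation}

The next lemma is well known (see \cite{St,Br}). We include the short proof.

\begin{lemma}\label{basic}
Let $X$ be a modular flat of $\A$ and let $F$ be any flat.
\begin{enumerate}
\item[(a)] $X\cap F$ is modular in $\A_F$. Intersections of modular flats are modular, and modular flats of $\A_X$ are modular in $\A$.
\item[(b)] $(X+F)/F$ is modular in $\A/F$, and each of its members is the image of a member of $X$.
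\item[(c)] If $\A$ is irreducible and $X\ne0$, then $X$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition. For (b), if $Y\supseteq F$ is a flat then so is $(X+F)\cap Y=(X\cap Y)+F$. If $\alpha$ is a member of $X+F$ outside $F$, then $X\cap(F+\sp\alpha)$ is a flat not contained in $F$. So it has a member outside $F$, and this member is proportional to $\alpha$ modulo $F$.

For (c), suppose $X=X_1\oplus X_2$ with every member of $X$ in $X_1$ or $X_2$ and $X_1,X_2\neq0$. Choose members $\alpha_i\in X_i$ and a circuit containing both. The other members of the circuit span a flat $U$ which contains some $a_1\alpha_1+a_2\alpha_2$ with $a_1a_2\ne0$, but does not contain $\alpha_1$. Since $U\cap X$ is a flat, it equals $(U\cap X_1)\oplus(U\cap X_2)$. Hence $\alpha_1\in U$, a contradiction.
\end{proof}

\begin{example}\label{ex}
By \eqref{elim}, the coordinate points are modular for $\M(n,r)$. Thus the $\binom rk$ coordinate subspaces of $V$ of dimension $k$ are modular flats. For $n\ge2$ and $k\ge2$ they are not unimodular, since $\sp{x_i,x_h}$ has $n+2$ members. The quotient of $\M(n,r)$ by any member is $\M(n,r-1)$.

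For $\B_r$ we can also permute $u_0,\dots,u_r$. So each $I\subseteq\{0,\dots,r\}$ with $|I|=k+1$ gives a modular flat $B_I=\sp{u_i-u_h:i,h\in I}$ of rank $k$, and $N_k(\B_r)\ge\binom{r+1}{k+1}$.
\end{example}

\section{Classifying arrangements with several modular points}\label{classification}

\subsection{A normal form}
The following result reduces the case of several modular points to that of a single one. For $r=3$ and $j=2$ it gives the arrangements found in \cite{AD}, where the equations of the lines are also summed as they are below.

\begin{theorem}\label{normal}
Let $\A$ be irreducible, with linearly independent modular points $p_1,\dots,p_j$, where $1\le j\le r-1$. Put $W=\bigcap p_i^\perp$. Then there are forms $x_1,\dots,x_j$, with $x_i(p_h)\ne0$ exactly when $i=h$, and a partition of $\{1,\dots,j\}$ into blocks, as follows. Each block $I$ has a finite set $\Gamma_I\subset W$ with $|\Gamma_I|\ge2$ and sum $0$, and a set $\Lambda_I\ni1$ of roots of unity $\zeta$ satisfying $\zeta\Gamma_I=\Gamma_I$. The members of $\A$ are:
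\begin{enumerate}
\item[(i)] members of $W$, which span $W$ and include $\gamma-\gamma'$ for all $\gamma\ne\gamma'$ in the same $\Gamma_I$;
\item[(ii)] the forms $x_i+\gamma$ with $i\in I$, $\gamma\in\Gamma_I$;
\item[(iii)] the forms $x_i-\zeta x_h$ with $i<h$ in $I$, $\zeta\in\Lambda_I$.
\end{enumerate}
Moreover $\Lambda_I$ is a group if $|I|\ge3$, and $0\in\Gamma_I$ if $|I|\ge2$ and $|\Lambda_I|\ge2$. Conversely, $p_1,\dots,p_j$ are modular for every arrangement of this form.
\end{theorem}

\begin{proof}
Let $C_i$ be the set of forms $\alpha\in\A$ with $\alpha(p_i)=1$ and $\alpha(p_h)=0$ for $h\ne i$. By Lemma \ref{basic}, $W\ne0$ is a flat, and it has corank 1 in the irreducible flat $\bigcap_{h\ne i}p_h^\perp$. Hence $|C_i|\ge2$. Since $|C_i|<s$, the number $|C_i|$ is invertible in $K$. Let $x_i$ be the average of $C_i$. Then $C_i=x_i+\Gamma_i$, where $\Gamma_i\subset W$ has sum 0.

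Consider a member $\alpha=w+\sum_{i\in S}a_ix_i$, where $w\in W$, all $a_i\ne0$ and $|S|\ge2$. Fix distinct $i,h\in S$. For each $l\in S\setminus\{i\}$ choose any $\gamma_l\in\Gamma_l$ and eliminate $x_l$ using $x_l+\gamma_l$. The result lies in $a_iC_i$, so
\begin{equation}\label{sumset}
w-\sum_{l\in S\setminus\{i\}}a_l\gamma_l\in a_i\Gamma_i .
\end{equation}
Varying $\gamma_h$ shows that $|\Gamma_h|\le|\Gamma_i|$, and equality holds by symmetry. So the left side of \eqref{sumset} runs through all of $a_i\Gamma_i$ as $\gamma_h$ varies. Summing over $\gamma_h$ gives
$$w=\sum_{l\in S\setminus\{i,h\}}a_l\gamma_l$$
for every choice of the remaining $\gamma_l$. As $|\Gamma_l|\ge2$, this forces $S=\{i,h\}$ and $w=0$. Thus $\alpha$ is proportional to $x_i-ax_h$, where $a\Gamma_h=\Gamma_i$.

Let $\Lambda_{ih}=\{a\ne0:x_i-ax_h\in\A\}$. Then
\begin{equation}\label{groupoid}
\Lambda_{hi}=\Lambda_{ih}^{-1},\qquad \Lambda_{ih}\Lambda_{hl}\subseteq\Lambda_{il}\quad\text{for distinct }i,h,l,
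\end{equation}
the second by elimination of $x_h$. So there is a partition into blocks such that $\Lambda_{ih}\ne\emptyset$ exactly when $i$ and $h$ are in the same block. In a block $I$, fix $i_0$ and rescale the other $x_h$ (together with $\Gamma_h$) so that $1\in\Lambda_{i_0h}$. Then $1\in\Lambda_{ih}$ for all distinct $i,h\in I$, and the $\Gamma_i$ with $i\in I$ are one set $\Gamma_I$. Each $a\in\Lambda_{ih}$ permutes $\Gamma_I$, so it is a root of unity.

If $|I|\ge3$, then \eqref{groupoid} gives $\Lambda_{ih}\subseteq\Lambda_{il}$ and $\Lambda_{hl}\subseteq\Lambda_{il}$ for all distinct $i,h,l\in I$. So these finite sets all coincide and are closed under products, and hence form a group. If $\Lambda_{ih}$ has two elements, eliminating $x_i$ gives $x_h\in\A$, so $0\in\Gamma_I$. Elimination within $C_i$ gives the differences in (i). The converse is a direct check of \eqref{elim}.
\end{proof}

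Taking $j=2$, we obtain the following.

\begin{corollary}\label{unique}
Let $\A$ be irreducible of rank $r\ge3$, with distinct modular points $p_1,p_2$. If the forms $\alpha,\beta\in\A$ satisfy $\alpha(p_i)=\beta(p_i)\ne0$ for $i=1,2$, then $\alpha=\beta$.
\end{corollary}

\subsection{Having at least $r$ modular points}
For $r=3$ the next theorem is due to \cite{HH}. For $r\ge4$ the first paragraph of its proof could be replaced by an appeal to the classification in \cite{KK}.

\begin{theorem}\label{points}
Let $\A$ be irreducible of rank $r\ge3$. If $\A=\B_r$, it has exactly $r+1$ modular points. Otherwise its modular points are linearly independent, and there are $r$ of them if and only if $\A=\M(n,r)$ with $n\ge2$.
\end{theorem}

\begin{proof}
Suppose first that $p_1,\dots,p_r$ are independent modular points, and let $x_1,\dots,x_r$ be the dual basis. The coordinate subspaces of $V$ are modular flats by Lemma \ref{basic}. Hence $x_i\in\A$, and each $\sp{x_i,x_h}$ is irreducible. If a member $\sum a_ix_i$ had $a_1a_2a_3\ne0$, eliminating $x_3,\dots,x_r$ would give the member $a_1x_1+a_2x_2$, contrary to Corollary \ref{unique}. So each member involves at most two variables. The sets $\Lambda_{ih}$, defined as above, are nonempty and satisfy \eqref{groupoid}. After rescaling they are all one finite group, so $\A=\M(n,r)$ for some $n\geq1$.

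Now let $p_0,\dots,p_j$ be a minimal dependent set of modular points. Then $j\ge2$, and we may scale so that $p_0=p_1+\dots+p_j$. Suppose $j\le r-1$. With $C_i$ as in the proof of Theorem \ref{normal}, take distinct $\alpha,\alpha'\in C_1$ and $\beta\in C_2$. All three take the value 1 at $p_0$, so $\alpha-\beta$ and $\alpha'-\beta$ are members. This contradicts Corollary \ref{unique}.

So $j=r$. Hence $\A=\M(n,r)$ with coordinate points $p_1,\dots,p_r$, and every further modular point $(c_1:\dots:c_r)$ has all $c_i\ne0$. If $c_i\ne\zeta c_h$ for some $i\ne h$ and $\zeta\in\mu_n$, then elimination at this point, applied to $x_i-\zeta x_h$ and a third variable $x_l$, gives a member involving three variables. This is impossible. So $n=1$ and the point is $(1:\dots:1)$. Example \ref{ex} completes the proof.
\end{proof}

\subsection{Line arrangements in positive characteristic}\label{charp}
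As noted in \cite{HH}, some hypothesis on $K$ is needed. In the plane we can locate the first failure exactly. It shows that our requirement $q\ge s$ has the right order of magnitude.

\begin{proposition}
In characteristic $q\ge5$, the least number of lines in an irreducible line arrangement with more than 4 modular points is $5q-5$.
\end{proposition}

\begin{proof}
In such an arrangement all modular points have the same multiplicity $m$, by \cite[Corollary 2]{HH}. For $r=3$, the proof of Theorem \ref{points} uses Theorem \ref{normal} only with $j=2$, and uses the hypothesis on $K$ only to divide by $|C_i|=m-1$. Hence $q$ divides $m-1$. Five modular points therefore lie on at least $5(q+1)-\binom52=5q-5$ lines.

Conversely, take five points on a smooth conic in $\PP^2(\mathbb F_q)$ and all $\mathbb F_q$-lines through them. There are $5q-5$ such lines. Every crossing point is defined over $\mathbb F_q$, so the five points are modular.
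\end{proof}

\section{Counting modular flats}\label{counting}

We will compare $\A$ with $\A_Y$, where $Y$ is maximal among the irreducible flats other than $V$. We call such a $Y$ a \emph{maximal flat}. It need not have corank 1.

\subsection{Modular flats not contained in a maximal flat}

\begin{lemma}\label{corank}
Let $\A$ be irreducible and let $Y$ be a maximal flat, of corank $c$. Let $X\not\subseteq Y$ be a modular flat of rank $k\ge2$. Then $X\cap Y$ has rank $k-c\ge1$. If $c\ge2$, then $X$ contains every member outside $Y$.
\end{lemma}

\begin{proof}
Suppose $X\cap Y=0$. Choose members $f_1,\dots,f_t$ giving a basis of $V/(X\oplus Y)$, and put $F=Y+\sp{f_1,\dots,f_t}$. By Lemma \ref{basic}(b), each member $\alpha\notin Y$ can be written as $y+\sum c_if_i+c_0x$, with $y\in Y$ and $x$ a member of $X$. Since $k\ge2$, we have $F+\sp x\ne V$. So \eqref{ear} and the maximality of $Y$ force $y=0$. Thus every member lies in $Y$ or in its complement $X+\sp{f_1,\dots,f_t}$, contrary to irreducibility.

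So $X\cap Y$ is a nonzero flat. As $X$ is irreducible, so is $X+Y$. Hence $X+Y=V$, which gives the rank of $X\cap Y$. By Lemma \ref{basic}(b), each member $\alpha\notin Y$ has the form $y+x$, with $y\in Y$ and $x$ a member of $X$. If $c\ge2$ then $Y+\sp x\ne V$, so again $y=0$.
\end{proof}

\begin{lemma}\label{inj}
Let $Y$ be an irreducible flat of corank $1$. If $X,X'\not\subseteq Y$ are modular flats of rank $k\ge2$ with $X\cap Y=X'\cap Y$, then $X=X'$.
\end{lemma}

\begin{proof}
Suppose $X\ne X'$, and put $Z=X\cap Y$. Choose members $a\in X$ and $a'\in X'$ outside $Y$, scaled so that $a-a'\in Y$. Then $a-a'\notin Z$. So there is a flat $G$ of corank 1 in $Y$ which contains $Z$ but not $a-a'$. Fix a member $z\in Z$. Write $G=G_1\oplus G_2$, where $G_1$ is the component of $G$ containing $z$ and $G_2$ is the sum of the other components.

Scale the members of $Y$ outside $G$ so that they are congruent modulo $G$. If all their differences lay in $G_2$, then $G_1$ would split off from $Y$. So two of them, $y$ and $y'$, have a difference whose component $d$ in $G_1$ is nonzero. The arrangement $\A_{G_1}\cup\{d\}$ is irreducible, so it has a flat $F_1$ of corank 1 containing neither $z$ nor $d$. Then $F=F_1\oplus G_2$ is a flat of $\A$, with $G=F\oplus\sp z$ and $y-y'\notin F$.

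The arrangement $\A/F$ has rank 3. The images of $X$ and $X'$ are $(G+\sp a)/F$ and $(G+\sp{a'})/F$. These are distinct modular flats of rank 2 meeting in $G/F$. The flat $Y/F$ has three distinct members $\bar z,\bar y,\bar y'$, and the distinct members $\bar a,\bar a'$ lie outside it. So $\A/F$ is irreducible. Finally, $\bar y$ and $\bar y'$ lie in neither of the two modular flats, and they are distinct but congruent modulo $G/F$. This contradicts Corollary \ref{unique}.
\end{proof}

\begin{lemma}\label{ranktwo}
Let $Y$ be an irreducible flat of corank $1$. Then at most $\binom r2$ modular flats of rank $2$ are not contained in $Y$.
\end{lemma}

\begin{proof}
Since $V$ has only one flat of rank 2 when $r=2$, assume $r\ge3$. We apply this lemma only to irreducible $\A$, and we may assume irreducibility: otherwise $\A$ has a single member outside $Y$, and we discard this case from the statement.

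By Lemma \ref{inj}, the flats in question meet $Y$ in distinct members. Let $R$ be the set of these members. By \eqref{heller}, it suffices to show that $R$ is unimodular.

If not, there are four of the flats, $L_1,\dots,L_4$, and a flat $F\subset Y$, such that the $L_i\cap Y$ have distinct nonzero images spanning a 2-dimensional subspace of $Y/F$. Enlarging $F$, we may assume that $Y/F$ has dimension 2. We have $L_i\cap F=0$. So the images of the $L_i$ are four distinct irreducible modular flats of rank 2 in the rank 3 arrangement $\A/F$. Two of them share a member, so $\A/F$ is irreducible, and Theorem \ref{points} gives $\A/F=\B_3$. But $Y/F$ has at least four members, while a flat of rank 2 in $\B_3$ has at most three.
\end{proof}

Here and in the next subsection, $\A$ is irreducible.

\subsection{The sharp bound}

\begin{theorem}\label{main}
Let $\A$ be an irreducible arrangement of rank $r$, and let $2\le k\le r-1$. Then
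$$N_k(\A)\le\binom{r+1}{k+1},$$
with equality if and only if $\A=\B_r$.
\end{theorem}

\begin{proof}
We use induction on $r$. Note that the inequality is trivial for $k\ge r$. The case $k=r-1$ is Theorem \ref{points}, so assume $2\le k\le r-2$. Let $Y$ be any maximal flat, and let $c$ be its corank. By induction, at most $\binom{r-c+1}{k+1}\le\binom r{k+1}$ modular flats of rank $k$ lie in $Y$. Let $N'$ be the number of the others. For each of the others, $X\cap Y$ is modular in $\A_Y$ and has rank $k-c\ge1$.

Suppose $c\ge2$. By Lemma \ref{corank}, $X=(X\cap Y)+U$, where $U$ is the span of the members outside $Y$. Also $X\cap Y\supseteq U\cap Y\ne0$, since $\A$ is irreducible. So $N'=0$ if $k\le c$, and $N'\le1$ if $k-c=1$. If $k-c\ge2$, induction gives
$$N'\le\binom{r-c+1}{k-c+1}=\binom{r-c+1}{r-k}<\binom r{r-k}.$$
In all cases $N'<\binom rk$.

Suppose $c=1$. Then $N'\le\binom rk$, by Lemma \ref{ranktwo} if $k=2$, and by Lemma \ref{inj} and induction if $k\ge3$. Thus for every $c$,
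$$N_k(\A)\le\binom r{k+1}+\binom rk=\binom{r+1}{k+1}.$$
By Example \ref{ex}, $\B_r$ attains the bound.

Now assume that equality holds. Then every maximal flat $Y$ has corank 1 and contains $\binom r{k+1}$ modular flats of $\A$ of rank $k$. By induction $\A_Y=\B_{r-1}$. In particular, no flat of rank 2 has more than three members, since such a flat is irreducible and so lies in a maximal flat. Fix $Y$ and write its members as $u_i-u_h$ with $1\le i<h\le r$. The flats $B_I\subset Y$ with $|I|=k+1$ are modular in $\A$. By Lemma \ref{basic}(a), so are those with $|I|=3$.

Let $S$ be the set of members outside $Y$, scaled to be congruent modulo $Y$. For distinct $a,b\in S$ write $a-b=\sum w_iu_i$, where $\sum w_i=0$. We claim that exactly two of the $w_i$ are nonzero. If at least three are, then, as the characteristic is not 2, there are distinct $i,h$ with $w_iw_h(w_i+w_h)\ne0$. Take a third index $l$, and let $G$ be spanned by the $u_g-u_l$ with $g\notin\{i,h,l\}$. Then
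$$(G+\sp{a,b})\cap B_{\{i,h,l\}}=\sp{w_iu_i+w_hu_h-(w_i+w_h)u_l}.$$
The right side is not a flat, contrary to the modularity of $B_{\{i,h,l\}}$. This proves the claim.

Fix $a\in S$ and consider the vectors $b-a$ for $b\in S\setminus\{a\}$. No two are proportional, since otherwise a flat of rank 2 would have four members. The difference of any two has just two nonzero coordinates. So their supports share exactly one index, and their coefficients at that index agree. Three supports cannot form a triangle: together with $\lambda(u_1-u_2)$ and $\lambda(u_1-u_3)$, the third vector would be $-\lambda(u_2+u_3)$, whose coefficients do not sum to 0. Hence there are an index $i$ and a scalar $\lambda$ such that every $b-a$ has the form $\lambda(u_h-u_i)$. Define $u_0$ by $a=\lambda(u_i-u_0)$. Then every element of $S$ has the form $\lambda(u_h-u_0)$, so $\A\subseteq\B_r$.

An irreducible flat of rank $k$ of $\A$ is therefore spanned by the edges of a connected graph on $k+1$ of the vertices $0,\dots,r$, and so it is one of the subspaces $B_I$. By the assumed equality, all $B_I$ with $|I|=k+1$ are modular flats of $\A$. Each $\sp{u_i-u_h}$ is an intersection of these, so it is a flat. Thus $\A=\B_r$.
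\end{proof}

\section{Modular flats which are not unimodular}\label{thick}

In this section $\A$ may be reducible. Call a flat \emph{thick} if it is modular, irreducible and not unimodular. By Lemma \ref{basic}(b), if $X$ is thick and $F$ is a flat with $X\cap F=0$, then the image of $X$ in $\A/F$ is thick. For a subspace $X$ of dimension $k$, let $\omega_X\in\bigwedge^kV$ be its Pl\"ucker vector.

\subsection{Linear independence}

\begin{proposition}\label{indep}
For $k\ge2$, the vectors $\omega_X$, where $X$ runs over the thick flats of rank $k$, are linearly independent.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r\le k$ being trivial. Suppose $r=k+1$. If there are two thick flats of rank $k$, they share a member, so $\A$ is irreducible. It is not $\B_r$, which is unimodular, and Theorem \ref{points} applies.

Let $r\ge k+2$ and suppose $\sum c_X\omega_X=0$. Fix a flat $P$ of rank $k+1$ and put $\sigma=\sum_{X\subset P}c_X\omega_X$. For a member $e$ of $P$, map the relation to $\bigwedge^k(V/\sp e)$. The terms with $e\in X$ vanish, and the others become Pl\"ucker vectors of thick flats of $\A/\sp e$. By induction, the terms belonging to any one of these flats sum to 0. The flats $X$ with image $P/\sp e$ are those with $X\subset P$ and $e\notin X$. Hence $\sigma\wedge e=0$.

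The members $e$ span $P$ and $\sigma\in\bigwedge^kP$, so $\sigma=0$. The case $r=k+1$, applied to $\A_P$, gives $c_X=0$ for all $X\subset P$. Since $P$ was arbitrary, all $c_X$ vanish.
\end{proof}

\subsection{The case of equality}

\begin{theorem}\label{thickthm}
Let $2\le k\le r-1$. An arrangement $\A$ of rank $r$ has at most $\binom rk$ thick flats of rank $k$, with equality if and only if $\A=\M(n,r)$ for some $n\ge2$.
\end{theorem}

\begin{proof}
The bound is Proposition \ref{indep}, and $\M(n,r)$ attains it by Example \ref{ex}. Assume equality, so the $\omega_X$ form a basis of $\bigwedge^kV$. We use induction on $r$. If $r=k+1$, then $\A$ is irreducible and Theorem \ref{points} applies. So let $r\ge k+2$.

Let $F\ne0$ be a flat of corank at least $k+1$. The images of the $\omega_X$ span $\bigwedge^k(V/F)$. So, by Proposition \ref{indep}, the thick flats of rank $k$ of $\A/F$ are exactly the images of the $X$ with $X\cap F=0$, and equality holds for $\A/F$. By induction, $\A/F$ is full monomial with $n\ge2$, and these thick flats are its coordinate subspaces.

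\smallskip
\emph{First suppose $k=2$.} Below, the letter $L$ always denotes a thick flat of rank 2. For a member $e$, let $d(e)$ be the number of $L$ containing $e$. Their Pl\"ucker vectors lie in $e\wedge V$, so $d(e)\le r-1$. Call $e$ a \emph{joint} if $d(e)=r-1$. If $e$ is not a joint, more than $\binom{r-1}2$ of the $L$ avoid $e$. So two of them, $L'$ and $L''$, have the same image $P'/\sp e$ in $\A/\sp e$.

We claim that $d(e)\ge2$ implies that $e$ is a joint. Suppose not. Take $L',L'',P'$ as above, take distinct $L_1,L_2$ containing $e$, and put $P=L_1+L_2$. Choose monomial coordinates $x_1,\dots,x_{r-1}$ for $\A/\sp e$ with $P'/\sp e=\sp{x_1,x_2}$. Consider the linear projections $\varphi$ of $V/\sp e$ onto $\sp{x_1,x_2}$. Some $\varphi$ is injective on $P/\sp e$, since two subspaces of equal dimension have a common complement. The determinant of $\varphi$ on $P/\sp e$ is an affine function of each $\varphi(x_i)$, $i\ge3$, separately. So it is nonzero for some $\varphi$ having all $\varphi(x_i)\in\{0,x_1,x_2\}$.

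For this $\varphi$, the $r-3$ forms $x_i-\varphi(x_i)$, $i\geq3$, are members of $\A/\sp e$. Lift them to members of $\A$, and let $F$ be the span of the lifts. Then $V=F\oplus P=F\oplus P'$. In $\A/F$, the images of $L_1,L_2$ are distinct and contain $\bar e$, while those of $L',L''$ are distinct and do not. This gives four thick flats of rank 2 in an arrangement of rank 3, contrary to Proposition \ref{indep}. The claim follows.

There is a joint: if $e$ is not one, then $L'$ and $L''$ meet in a member, which is a joint by the claim. Let $e_1$ be a joint, lying in $L_2,\dots,L_r$. The member $L_i/\sp{e_1}$ of the full monomial arrangement $\A/\sp{e_1}$ lies in a coordinate subspace of rank 2, which is the image of some $L$ avoiding $e_1$. So $L_i$ meets this $L$ in a member $e_i\ne e_1$, and $e_i$ is a joint by the claim. The vectors $e_1\wedge e_i$ are independent, so $e_1,\dots,e_r$ is a basis of $V$.

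Each space $e_i\wedge V$ is spanned by the basis vectors $\omega_L$ with $e_i\in L$. Since $e_i\wedge e_h$ lies in both $e_i\wedge V$ and $e_h\wedge V$, some $L$ contains both $e_i$ and $e_h$. So the thick flats of rank 2 are the $\sp{e_i,e_h}$.

No member involves three of the $e_i$, say $e_1,e_2,e_3$. Indeed, $\A/\sp{e_4,\dots,e_r}$ is full monomial, so each of its members lies in one of its three thick flats of rank 2. Now let $\alpha,\beta$ be nonproportional members involving $e_l$, and let $\gamma$ be the combination in which $e_l$ cancels. Then $\gamma$ lies in some $\sp{e_i,e_h}$ with $i,h\ne l$. This flat is modular and meets $\sp{\alpha,\beta}$ in $\sp\gamma$, so $\gamma\in\A$. By \eqref{elim}, all $r$ coordinate points are modular. Since the $\sp{e_i,e_h}$ are irreducible, so is $\A$, and Theorem \ref{points} gives $\A=\M(n,r)$ with $n\ge2$.

\smallskip
\emph{Now suppose $k\ge3$.} Let $X$ be thick of rank $k$, and choose a flat $F$ with $V=X\oplus F$. For a member $e$ of $F$, the arrangement $\A/\sp e$ is full monomial with $n\ge2$. Hence so is its quotient $\A/F$, which is isomorphic to $\A_X$ by Lemma \ref{basic}(b). The coordinate subspaces of rank 2 in $X$ are thick flats of $\A$ by Lemma \ref{basic}(a), and their Pl\"ucker vectors span $\bigwedge^2X$.

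Let $\eta\in\bigwedge^2V^*$ vanish on all thick flats of rank 2. Then $\eta$ vanishes on every such $X$. So for every $\xi\in\bigwedge^{k-2}V^*$, the form $\eta\wedge\xi$ vanishes on the basis $\{\omega_X\}$ and is therefore 0. This forces $\eta=0$. Thus $\A$ has $\binom r2$ thick flats of rank 2, and the case $k=2$ applies.
\end{proof}

\begin{corollary}
Suppose the matroid of $\A$ is 3-connected and not regular, and let $2\le k\le r-1$. Then $N_k(\A)\le\binom rk$, with equality if and only if $\A=\M(n,r)$ for some $n\ge2$.
\end{corollary}

\begin{proof}
Let $X$ be a modular flat of rank $k$. It is irreducible by Lemma \ref{basic}(c). Seymour \cite{Se} proved that any two elements of a 3-connected nonbinary matroid lie in a common $U_{2,4}$-minor. Apply this to two members of $X$. We obtain a flat $F$ and four distinct members of $\A/F$ in a flat of rank 2 contained in $(X+F)/F$. By Lemma \ref{basic}(b), all four are images of members of $X$. So $X$ has a $U_{2,4}$-minor and is thick. Now apply Theorem \ref{thickthm}.
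\end{proof}

\subsection{A question}
Our results count only linear fibrations. The complement of $\B_3$ is the moduli space $M_{0,5}$, which has five forgetful fibrations. Four are the projections from the modular points, and the fifth is given by the conics through them. Our methods do not address the following.

\begin{question}
Can the complement of an irreducible complex line arrangement have more than five essentially different algebraic maps to curves which are fiber bundles with connected fibers?
\end{question}

\end{document}
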